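\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\Sy}{\mathbb S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\D}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\HC}{\mathcal H^c_r}
\newcommand{\Qq}{\mathcal Q_q(n,r;R)}
\newcommand{\ro}{\mathrm{ro}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ad}{{A^{\!\star}}}
\newcommand{\Bd}{{B^{\!\star}}}
\newcommand{\Xd}{{X^{\!\star}}}
\newcommand{\gs}[1]{[\![#1]\!]}
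\newcommand{\x}{\mathsf x}
\newcommand{\y}{\mathsf y}
\newcommand{\bx}{\bar{\mathsf x}}
\newcommand{\by}{\bar{\mathsf y}}
\newcommand{\bv}{\bar v}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sK}{\mathsf K}
\newcommand{\bE}{\bar{\mathsf E}}
\newcommand{\bF}{\bar{\mathsf F}}
\newcommand{\bK}{\bar{\mathsf K}}
\newcommand{\rl}[2]{\overleftarrow{\mathbf r}_{#1}^{#2}}
\newcommand{\rr}[2]{\overrightarrow{\mathbf r}_{#1}^{#2}}
\newcommand{\cn}[1]{A_{\urcorner}^{#1}}
\newcommand{\az}{{a^{\bar0}}}
\newcommand{\ao}{{a^{\bar1}}}
\newcommand{\bz}{{b^{\bar0}}}
\newcommand{\bo}{{b^{\bar1}}}
\newcommand{\Hk}{\mathrm H\overline{\mathrm K}}
\newcommand{\He}{\mathrm H\overline{\mathrm E}}
\newcommand{\Hf}{\mathrm H\overline{\mathrm F}}
\newcommand{\HHf}{\mathrm{HH}\overline{\mathrm F}}
\newcommand{\ep}{\varepsilon}

\title[Multiplication formulas in queer $q$-Schur superalgebras]
{A short proof of the multiplication formulas in queer $q$-Schur superalgebras}
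\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{queer $q$-Schur superalgebra, Hecke--Clifford superalgebra,
$L$-operator, quantum symmetric algebra}
\subjclass[2010]{20G43, 20C08, 17B37}

\begin{document}

\begin{abstract}
Du, Gu, Li and Wan computed the products of the generators of the queer
$q$-Schur superalgebra with its standard basis, completely in the even case and
up to lower terms in the odd case. We give a short uniform proof of all these
formulas, and of the criterion for the SDP condition under which the lower terms
vanish.

A standard basis element is a symmetrised tensor product of divided power
monomials, one for each column of its matrix. A generator acts by pulling one
extra tensor factor through the columns. The formulas then reduce to a few lines
of computation in a quadratic algebra. We also restrict the lower terms further
and correct one sign.
\end{abstract}

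\maketitle
\tableofcontents

\section{Introduction}

The structure of a $q$-Schur algebra is governed by a few formulas which expand
the product of a generator and a basis element. Beilinson--Lusztig--MacPherson
\cite{BLM} found them by counting flags and used them to rebuild quantum
$\mathfrak{gl}_n$. For $q$-Schur superalgebras, flags were replaced in
\cite{DG,DGZ} by computations in Hecke algebras.

The queer $q$-Schur superalgebra $\Qq$ comes from Olshanski's duality \cite{Ol}.
Du and Wan \cite{DW} gave it a standard basis $\{\phi_\Ad\}$ indexed by pairs of
matrices. Its multiplication formulas are the main result of Du--Gu--Li--Wan
\cite[Ths.~5.3, 6.2--6.4]{DGLW1}, and are the input to their realisation of the
quantum queer supergroup \cite{DGLW2}. For an even generator $\phi_\Xd$, the
product $\phi_\Xd\phi_\Ad$ is given completely. For an odd generator, it is an
explicit head plus a tail of lower terms, and the tail vanishes under a
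commutation hypothesis called the SDP condition. The proof in \cite{DGLW1}, which
is the only one we know, works with reduced expressions of double coset
representatives. For each of the four off-diagonal generators, it separates four
cases according to the Clifford factors present.

In this paper we prove these formulas by a single argument. We view the tensor
space as the span of words in letters $v_i,\bv_i$ and use two facts.
\begin{enumerate}
\item The element $\phi_\Ad$ is the symmetrisation of a product of divided power
monomials, one for each column of $\Ad$ (Lemma \ref{column}). Inside a column we
may therefore compute in a quadratic algebra. The four cases are absorbed by the
one relation $\bv_i^2=\frac{1-q}{1+q}v_i^2$.
\item Moving an extra letter through a word by $T_1T_2\cdots T_r$ gives operators
which centralise the Hecke--Clifford superalgebra and obey a Leibniz rule (Lemma
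\ref{L}). The terms of this rule are indexed by the paths which the moving letter
can take. Paths with one jump, and one family with two jumps, give the explicit
terms. All other paths fall into the tail.
\end{enumerate}
We need no reduced expression of a double coset representative, no Bruhat order
and no presentation of a quantum supergroup. No result of \cite{DGLW1} is used.

The tools are not new. The operators in (2) are the $L$-operators of Olshanski
\cite{Ol}, in the formalism of \cite{FRT}, written in Hecke--Clifford terms. The
tensor space model appears in \cite[\S6]{DW}, and quantum symmetric powers of type
$Q$ are studied in \cite{BDK}; see also \cite{CW} for the coordinate superalgebra.
The closest work is that of Du--Lin--Zhou \cite{DLZ}. They let the quantum queer
supergroup act by differential operators on a deformed polynomial superalgebra in
$2n^2$ variables, whose homogeneous components underlie queer $q$-Schur
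superalgebras. Thus the idea of computing with monomials is already there. Our
contribution is to match monomials exactly with the basis $\phi_\Ad$, and to read
the heads, the tails and the SDP condition from the paths.

The results are Theorem \ref{even} for the even case, and Theorem \ref{odd} with
Corollary \ref{exact} for the odd case. They hold over the same ground rings as in
\cite{DGLW1}, and our bound on the tails is sharper. One sign in the arXiv version
of \cite[Th.~6.4(2)]{DGLW1} is misprinted. We prove the corrected statement; see
Remark \ref{compare} and Example \ref{sign}.

The paper is arranged as follows. In \S2 we recall the standard basis and rewrite
it in monomials. The operators are constructed in \S3 and applied to the SDP
condition in \S4. The even and odd formulas are proved in \S5 and \S6,
respectively, and \S7 works out two special cases.

\medskip\noindent
{\bf Some notations.} Throughout, $t=q-1$. Put
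$\gs m=\gs m_q=1+q+\cdots+q^{m-1}$, $\gs m!=\gs1\cdots\gs m$, and
\[
\theta_m=q^{-1}\big(\gs{m+1}_q-\gs{m+1}_{q^2}\big)
        =\tfrac{1-q}{1+q}\gs m\gs{m+1}\in\mathbb Z[q].
\]
Let $\chi(P)$ be $1$ or $0$ according as $P$ is true or false. Let $\Lambda(n,r)$
be the set of $\lambda\in\NN^n$ with sum $r$; we also read $\lambda$ as a diagonal
matrix. The matrix units are $E_{i,j}$. An $n\times n$ matrix $A=(a_{i,j})$ has row
and column sum vectors $\ro(A)$, $\co(A)$, and partial sums
\[
\rl hk=\sum_{j<k}a_{h,j},\qquad \rr hk=\sum_{j>k}a_{h,j},\qquad
\widetilde a_{h,k}=\sum_{j<k}\sum_{i=1}^na_{i,j}+\sum_{i\le h}a_{i,k}.
\]
Its lower left corner at $(h,k)$ is the submatrix $\cn{h,k}=(a_{i,j})_{i>h,\,j<k}$.
An empty corner counts as zero.

\section{The queer $q$-Schur superalgebra and its standard basis}

Let $R$ be a commutative ring and $1\ne q\in R^\times$. The Hecke--Clifford
superalgebra $\HC$ has even generators $T_1,\dots,T_{r-1}$, satisfying the braid
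relations and $(T_p-q)(T_p+1)=0$, and anticommuting odd generators $c_1,\dots,c_r$
with $c_p^2=-1$. They are linked by
\begin{equation}\label{HC}
c_jT_p=T_pc_j\ \ (j\ne p,p+1),\qquad c_{p+1}T_p=T_pc_p,\qquad
c_pT_p=(T_p-t)c_{p+1}+tc_p.
\end{equation}
The elements $T_wc^\alpha=T_wc_1^{\alpha_1}\cdots c_r^{\alpha_r}$, with $w\in\fS_r$
and $\alpha\in\{0,1\}^r$, form a basis \cite[\S2]{DW}. For a composition $\lambda$,
let $\fS_\lambda$ be its Young subgroup, $\D_\lambda$ the set of shortest
representatives of the cosets $\fS_\lambda d$, and
$x_\lambda=\sum_{w\in\fS_\lambda}T_w$. By definition,
\[
\Qq=\mathrm{End}_{\HC}(\TT^r),\qquad
\TT^r=\bigoplus_{\lambda\in\Lambda(n,r)}x_\lambda\HC .
\]

Cut $\{1,\dots,r\}$ into consecutive intervals of sizes $\lambda_1,\dots,\lambda_n$.
As usual, encode $d\in\D_\lambda$ by the sequence $(i_1,\dots,i_r)$, where $d(p)$
lies in the $i_p$th interval. Each sequence containing every $i$ exactly
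$\lambda_i$ times occurs once, and
\begin{equation}\label{inv}
d(p')>d(p)\iff i_{p'}>i_p\qquad(p'<p).
\end{equation}

A \emph{label} is a pair $\Ad=(A^{\bar0}|A^{\bar1})=(a^{\bar0}_{i,j}|a^{\bar1}_{i,j})$
of $n\times n$ matrices, over $\NN$ and $\{0,1\}$ respectively, whose \emph{base}
$A=A^{\bar0}+A^{\bar1}$ has entry sum $r$. Put $\lambda=\ro(A)$, $\mu=\co(A)$ and
$\nu=(a_{1,1},\dots,a_{n,1},\dots,a_{1,n},\dots,a_{n,n})$. The distinguished double
coset representative $d_A$ is the element of $\D_\lambda$ with sequence
$(1^{a_{1,1}},\dots,n^{a_{n,1}},\dots,1^{a_{1,n}},\dots,n^{a_{n,n}})$. With all
products taken in increasing order, set
\[
c_\Ad=\prod_{k=1}^n\prod_{i=1}^n
\Big(\sum_{\widetilde a_{i-1,k}<p\le\widetilde a_{i,k}}
q^{\widetilde a_{i,k}-p}c_p\Big)^{a^{\bar1}_{i,k}},\qquad
\Sigma_A=\sum_{w\in\D_\nu\cap\fS_\mu}T_w,\qquad
T_\Ad=x_\lambda T_{d_A}c_\Ad\Sigma_A .
\]

\begin{prop}[{\cite[Prop.~5.2, Th.~5.3]{DW}}]\label{DW}
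Let $R=\mathbb Z[q,q^{-1}]$. As $\Ad$ runs over the labels, the maps
$\phi_\Ad:x_{\mu}g\mapsto\delta_{\mu,\co(A)}T_\Ad g$ $(g\in\HC)$ form a basis of
$\Qq$.
\end{prop}

Over any $R$, the $\phi_\Ad$ and their structure constants are obtained from these
by specialisation. So the constants may be computed over $\mathbb Q(q)$, and this
is our only use of Proposition \ref{DW}. \emph{The theorems below and Corollary
\ref{exact} are stated over $R$; all computations are made over $\mathbb Q(q)$.}

Introduce even \emph{letters} $v_1,\dots,v_n$ and odd letters $\bv_1,\dots,\bv_n$,
with \emph{index} $\ind v_i=\ind\bv_i=i$. If $d\in\D_\lambda$ has sequence
$(i_1,\dots,i_r)$, write the basis element $x_\lambda T_dc^\alpha$ of $\TT^r$ as the
word $v_{i_1}\cdots v_{i_r}$ with bars in the positions $p$ where $\alpha_p=1$. We
call $\lambda$ the \emph{weight} of this word, and write $|u|$ for the parity of a
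word $u$. Under concatenation, $\TT=\bigoplus_r\TT^r$ is the free algebra on the
letters. Clearly
\begin{equation}\label{c}
v_ic_1=\bv_i,\qquad \bv_ic_1=-v_i,\qquad
(u\,z\,u')c_p=(-1)^{|u'|}\,u\,(zc_1)\,u',
\end{equation}
where $z$ is the letter in position $p$.

\begin{lem}\label{local}
The generator $T_p$ acts on a word by applying $T_1$ to the letters in positions
$p,p+1$. For any letter $z$,
\begin{equation}\label{T}
\begin{aligned}
(v_iv_j)T_1&=q^{\chi(j\le i)}v_jv_i+\chi(j<i)\,t\,v_iv_j,\\
(\bv_iv_j)T_1&=q^{\chi(j<i)}v_j\bv_i-\chi(j>i)\,t\,v_i\bv_j+t\,\bv_iv_j,\\
(z\bv_j)T_1&=\big((zv_j)T_1\big)c_1.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
For words without bars, the assertion and the first line are the standard rule for
$x_\lambda T_dT_p$ \cite[Lem.~3.2]{DJ}. The assertion extends to all words because
the relations \eqref{HC} move $T_p$ past $c^\alpha$ while affecting only $c_p$ and
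$c_{p+1}$. The other two lines follow from $c_1T_1=(T_1-t)c_2+tc_1$ and
$c_2T_1=T_1c_1$.
\end{proof}

Let $\Sy$ be the quotient of $\TT$ by the ideal generated by $\TT^2(T_1-q)$. Its
degree $m$ part is $\Sy^m=\TT^m/\sum_p\TT^m(T_p-q)$. By \eqref{c} and \eqref{T}, the
following hold in $\Sy$ for $\x=v_i$ and $\y=v_j$ with $i<j$, the last two for
every $i$:
\begin{equation}\label{S}
\begin{gathered}
\y\x=q\x\y,\qquad \by\x=q\x\by,\qquad \y\bx=\bx\y+t\x\by,\qquad
\by\bx=-\bx\by-t\x\y,\\
\bx\x=\x\bx,\qquad \bx^2=\tfrac{1-q}{1+q}\,\x^2.
\end{gathered}
\end{equation}
Put $\x^{(a)}=\x^a/\gs a!$, and $\x^{(-1)}=0$. Then, for $a\ge0$,
\begin{equation}\label{merge}
\x^{(a)}\x=\gs{a+1}\x^{(a+1)},\qquad \x^{(a-1)}\bx^2=\theta_a\x^{(a+1)}.
\end{equation}
Sorting indices by \eqref{S} writes any word as a linear combination of
\emph{monomials} $\prod_iv_i^{(a_i)}\bv_i^{\ep_i}$, $\ep_i\in\{0,1\}$, of the same
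weight.

For $\mu\in\Lambda(n,r)$ and $u_k\in\TT^{\mu_k}$, let
$\langle u_1|\cdots|u_n\rangle\in\Qq$ send $x_\mu g$ to $(u_1\cdots u_n)x_\mu g$ and
kill the other summands of $\TT^r$. Since $(T_p-q)x_\mu=0$ whenever
$(p,p+1)\in\fS_\mu$, it depends only on the images of the $u_k$ in $\Sy$.

\begin{lem}\label{column}
We have $\phi_\Ad=\langle S_1|\cdots|S_n\rangle$, where
$S_k=\prod_{i=1}^nv_i^{(a^{\bar0}_{i,k})}\bv_i^{\,a^{\bar1}_{i,k}}$.
\end{lem}

\begin{proof}
By definition, $u:=x_\lambda T_{d_A}c_\Ad=\prod_k\prod_iu_{i,k}$ where, with
$a=a_{i,k}$,
\[
u_{i,k}=v_i^a\ \text{ if }a^{\bar1}_{i,k}=0,\qquad
u_{i,k}=\sum_{p=1}^aq^{a-p}v_i^{p-1}\bv_iv_i^{a-p}\ \text{ if }a^{\bar1}_{i,k}=1.
\]
By \eqref{T}, $T_1$ multiplies both $v_iv_i$ and $q\bv_iv_i+v_i\bv_i$ by $q$. Hence
$uT_p=qu$ for $(p,p+1)\in\fS_\nu$, and
$ux_\mu=ux_\nu\Sigma_A=\big(\prod_{i,k}\gs{a_{i,k}}!\big)T_\Ad$. Finally,
$u_{i,k}/\gs{a_{i,k}}!$ equals $v_i^{(a^{\bar0}_{i,k})}\bv_i^{\,a^{\bar1}_{i,k}}$ in
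$\Sy$.
\end{proof}

\section{Some operators commuting with the Hecke--Clifford superalgebra}

For letters $z,z'$, define a linear operator $L_{z,z'}$ on $\TT$ by
\[
(z\,u)\,T_1T_2\cdots T_r=\sum_{z'}L_{z,z'}(u)\,z'\qquad(u\in\TT^r).
\]
Order the letters by
\[
\bv_1<\bv_2<\cdots<\bv_n<v_n<\cdots<v_2<v_1 .
\]
A \emph{path} from $z$ to $z'$ is a sequence $z=z_0\le z_1\le\cdots\le z_m=z'$. It
\emph{jumps at $k$}, landing on $z_k$, if $z_{k-1}\ne z_k$. Let $\Pi$ and $\sK_i$ be
the automorphisms of $\TT$ which multiply a word $u$ of weight $\lambda$ by
$(-1)^{|u|}$ and $q^{\lambda_i}$, respectively. Put $\kappa_i=\sK_1\cdots\sK_i$ and
$\kappa_0=1$.

\begin{lem}\label{L}
\begin{enumerate}
\item $L_{z,z'}(uT_p)=L_{z,z'}(u)T_p$ and
$L_{z,z'}(uc_p)=(-1)^{|z'|}L_{z,z'}(u)c_p$. The operator $L_{z,z'}$ adds the weight
of $z$ and subtracts that of $z'$.
\item $L_{z,z'}(u_1\cdots u_m)=\sum L_{z_0,z_1}(u_1)\cdots L_{z_{m-1},z_m}(u_m)$,
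summed over the paths from $z$ to $z'$.
\item $L_{v_i,v_i}=\kappa_i$ and $L_{\bv_i,\bv_i}=\Pi\kappa_{i-1}$.
\item If $z\ne z'$, then $L_{z,z'}$ kills every word having no letter of index
$\ind z'$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $\tau=T_1\cdots T_r$ preserves weights and satisfies
$T_{p+1}\tau=\tau T_p$ and $c_{p+1}\tau=\tau c_p$. With \eqref{c} and Lemma
\ref{local}, this gives (1). Moving $z$ through $u_1,\dots,u_m$ in turn gives (2)
with a sum over all sequences of letters from $z$ to $z'$. On a single letter,
\eqref{T} shows that (3) and (4) hold and that $L_{z,z'}$ vanishes unless $z\le z'$.
Expanding a word letter by letter extends these three statements to all words. In
particular, only paths contribute to the sum.
\end{proof}

Fix $h$ and write $\x=v_h$, $\y=v_{h+1}$ from now on. Table 1 defines five operators
$G=\pm t^{-1}NL_{z,z'}$, where $N$ is an automorphism of $\TT$. Here $h<n$, except
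that $h=n$ is allowed for $\bK_h$. The table also lists $G'=NL_{z,z}$,
$G''=NL_{z',z'}$ and the nonzero values of $G$ on letters, which are read from Lemma
\ref{L}(3) and \eqref{T}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|c|l|}
\multicolumn{4}{c}{\textbf{Table 1}}\\\hline
G&G'&G''&\text{values on letters}\\\hline
\sE_h=-t^{-1}\Pi\kappa_{h-1}^{-1}L_{\bx,\by}&1&\sK_h&
   \y\mapsto\x,\quad\by\mapsto\bx\\
\sF_h=t^{-1}\kappa_h^{-1}L_{\y,\x}&\sK_{h+1}&1&
   \x\mapsto\y,\quad\bx\mapsto\by\\\hline
\bK_h=t^{-1}\kappa_{h-1}^{-1}L_{\bx,\x}&\Pi&\sK_h&
   \x\mapsto\bx,\quad\bx\mapsto-\x\\
\bE_h=t^{-1}\kappa_{h-1}^{-1}L_{\bx,\y}&\Pi&\sK_h\sK_{h+1}&
   \y\mapsto\bx,\quad\by\mapsto-\x\\
\bF_h=t^{-1}\kappa_h^{-1}L_{\by,\x}&\Pi&1&
   \x\mapsto\by,\quad\bx\mapsto-\y\\\hline
\end{array}
\]
By Lemma \ref{L}(1), each $G$ restricts on $\TT^r$ to an element of $\Qq$, and all
our operators descend to $\Sy$. By Lemma \ref{L}(2),
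\begin{equation}\label{Leibniz}
\begin{aligned}
G(u_1\cdots u_m)={}&\sum_{k=1}^mG'(u_1\cdots u_{k-1})\,G(u_k)\,
G''(u_{k+1}\cdots u_m)\\
&+(\text{terms from paths with at least two jumps}).
\end{aligned}
\end{equation}
For $\sE_h$ and $\sF_h$ the second line is absent, as $z$ and $z'$ are adjacent
letters. We record two kinds of terms from the second line, both immediate from the
definitions in Table 1. For $\bE_h$ and $m=2$, the path $\bx<\by<\y$ contributes
\begin{equation}\label{twoE}
-t\,(\Pi\sE_hu_1)\,(\sK_h\bK_{h+1}u_2).
\end{equation}
For $\bF_h$, the path through $\by<\y<\x$ with jumps at $l<k$ contributes
\begin{equation}\label{twoF}
t\,\Pi(u_1\cdots u_{l-1})\,\bK_{h+1}(u_l)\,\sK_{h+1}(u_{l+1}\cdots u_{k-1})\,
\sF_h(u_k)\,u_{k+1}\cdots u_m .
\end{equation}

The next lemma gives the action on one column. All the structure constants come
from it.

\begin{lem}\label{one}
{\rm(1)} Let $G$ be as in Table 1 and $j=\ind z'$. Let $P,M,Q$ be words in letters of
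index $<j$, $=j$ and $>j$, respectively. Then $G(PMQ)=P\,G(M)\,Q$ for
$G=\sE_h,\sF_h$, and $G(PMQ)=(-1)^{|P|}P\,G(M)\,Q$ for $G=\bK_h,\bE_h,\bF_h$.

{\rm(2)} For $a\ge0$ and $\ep\in\{0,1\}$, we have in $\Sy$
\begin{align*}
\sE_h(\y^{(a)}\by^\ep)&=q^\ep\x\,\y^{(a-1)}\by^\ep+\ep\,\bx\,\y^{(a)},&
\sF_h(\x^{(a)}\bx^\ep)&=\x^{(a-1)}\bx^\ep\,\y+\ep q^a\x^{(a)}\by,\\
\bE_h(\y^{(a)}\by^\ep)&=q^\ep\bx\,\y^{(a-1)}\by^\ep-\ep\,\x\,\y^{(a)},&
\bF_h(\x^{(a)}\bx^\ep)&=(-1)^\ep\x^{(a-1)}\bx^\ep\,\by-\ep q^a\x^{(a)}\y,\\
\bK_h(\x^{(a)})&=\x^{(a-1)}\bx,&
\bK_h(\x^{(a)}\bx)&=-\gs{a+1}_{q^2}\x^{(a+1)}.
\end{align*}
\end{lem}

\begin{proof}
(1) In all five cases, every letter $z''$ with $z<z''\le z'$ has index at least $j$.
So, by Lemma \ref{L}(4), a contributing path does not jump at $P$. Nor does it jump
at $Q$, where it would land on $z'$. Hence $G(PMQ)=G'(P)G(M)G''(Q)$, and Table 1
gives the assertion.

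(2) Here every jump must land on a letter of index $j$. So two jumps are possible
only for $\bE_h$, along $\bx<\by<\y$. First let $\ep=0$. By \eqref{Leibniz} and
\eqref{S}, with sums over $0\le p<a$,
\begin{align*}
\sE_h(\y^a)&=\textstyle\sum\y^p\x\y^{a-1-p}=\gs a\x\y^{a-1},&
\sF_h(\x^a)&=\textstyle\sum\x^{a-1-p}\y\x^p=\gs a\x^{a-1}\y,\\
\bK_h(\x^a)&=\textstyle\sum q^p\x^{a-1-p}\bx\x^p=\gs a\x^{a-1}\bx,&
\bF_h(\x^a)&=\textstyle\sum\x^{a-1-p}\by\x^p=\gs a\x^{a-1}\by.
\end{align*}
Also $\bE_h(\y^a)=\gs a\bx\y^{a-1}$ by induction, because \eqref{Leibniz} and
\eqref{twoE} give
\[
\bE_h(\y\cdot\y^a)=q^a\bx\y^a+\gs a(\y\bx-t\x\by)\y^{a-1}=\gs{a+1}\bx\y^a.
\]
For $\ep=1$, put the odd letter first and apply the same rules with $m=2$:
\begin{align*}
\sE_h(\by\cdot\y^{(a)})&=\bx\y^{(a)}+\by\x\y^{(a-1)},\\
\sF_h(\bx\cdot\x^{(a)})&=\by\x^{(a)}+\bx\x^{(a-1)}\y,\\
\bF_h(\bx\cdot\x^{(a)})&=-\y\x^{(a)}-\bx\x^{(a-1)}\by,\\
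\bE_h(\by\cdot\y^{(a)})&=-q^a\x\y^{(a)}+(t\bx\by-\by\bx)\y^{(a-1)}
   =(t\gs a-q^a)\x\y^{(a)}+q\bx\by\y^{(a-1)},\\
\bK_h(\bx\cdot\x^{(a)})&=-q^a\x\x^{(a)}-\x^{(a-1)}\bx^2
   =-(q^a\gs{a+1}+\theta_a)\x^{(a+1)}.
\end{align*}
Now use \eqref{S}, $t\gs a-q^a=-1$ and $q^a\gs{a+1}+\theta_a=\gs{a+1}_{q^2}$.
\end{proof}

\section{The SDP condition}

\begin{defn}[{\cite[Def.~4.2]{DGLW1}}]
A matrix $A$ with $a_{h,k}>0$ satisfies the \emph{SDP condition at $(h,k)$} if
$c_{d_A(p)}T_{d_A}=T_{d_A}c_p$ for all $p$ with
$\widetilde a_{h-1,k}<p\le\widetilde a_{h,k}$. It satisfies the condition \emph{on the
$h$th row} if it does so at each $(h,k)$ with $a_{h,k}>0$.
\end{defn}

The following criterion is \cite[Th.~4.6]{DGLW1}. It too can be read from the paths.

\begin{thm}\label{SDP}
Let $a_{h,k}>0$. Then $A$ satisfies the SDP condition at $(h,k)$ if and only if
$\cn{h,k}=0$.
\end{thm}

\begin{proof}
Let $w\in\fS_r$ and $j=w(p)$. By \eqref{inv} and the description of $d_A$, it
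suffices to show that $c_jT_w=T_wc_p$ if and only if no $p'<p$ has $w(p')>j$.

Apply \S3 with $n=r$ to the summand $x_{(1^r)}\HC=\HC$, in which
$T_w=v_{w(1)}\cdots v_{w(r)}$. Expand $\bK_j(T_w)$ letter by letter. By Lemma
\ref{L}(4), a contributing path from $\bv_j$ to $v_j$ makes its last jump at $p$, and
any earlier jump is at some $p'$ with $w(p')>j$. The path with one jump contributes
$T_wc_p$. Taking $w=1$ gives $\bK_j(1)=c_j$, so $\bK_j(T_w)=c_jT_w$ by
$\HC$-linearity. This proves the ``if'' part.

Suppose now that $p'<p$ and $m=w(p')>j$. Let $u$ be the word obtained from $T_w$ by
putting $\bv_j$ in position $p'$ and $v_m$ in position $p$. Since the letters of
$T_w$ have distinct indices, a path with at least two jumps changes the index
exactly in its jump positions. So $u$ can only come from a path jumping exactly at
$p'$ and $p$, through $v_m$ or through $\bv_m$. By \eqref{T}, the second puts the bar
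in position $p$, while the first contributes $q^et\,u$ for some $e\in\mathbb Z$. Thus
the basis element $u\ne T_wc_p$ has coefficient $q^e(q-1)$ in $c_jT_w$. This stays
nonzero on specialising to $R$.
\end{proof}

\section{Multiplication formulas in $\Qq$: the even case}

\begin{notn}\label{notn}
We set $\phi_{\Bd}=0$ if $\Bd$ is not a label. Given a label $\Ad$ and $h,k$, write
\begin{gather*}
\phi[M|M']=\phi_{(A^{\bar0}+M|A^{\bar1}+M')},\qquad U=E_{h,k},\qquad W=E_{h+1,k},\\
(a,\az,\ao)=(a_{h,k},a^{\bar0}_{h,k},a^{\bar1}_{h,k}),\qquad
(b,\bz,\bo)=(a_{h+1,k},a^{\bar0}_{h+1,k},a^{\bar1}_{h+1,k}).
\end{gather*}
\end{notn}

Define linear operators $e_{h,k}$ and $f_{h,k}$ by
\begin{align*}
e_{h,k}\phi_\Ad&=q^{\bo}\gs{\az+1}\,\phi[U-W|O]+\phi[O|U-W]
   +\theta_a\,\phi[2U|-U-W],\\
f_{h,k}\phi_\Ad&=\gs{\bz+1}\,\phi[W-U|O]+q^{a-1}\phi[O|W-U]
   +q^{a-1}\theta_b\,\phi[2W|-U-W].
\end{align*}

\begin{thm}\label{even}
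For any label $\Ad$, $\lambda\in\Lambda(n,r)$ and $1\le h<n$, we have in $\Qq$
\begin{align*}
(1)\quad&\phi_{(\lambda|O)}\phi_\Ad=\delta_{\lambda,\ro(A)}\phi_\Ad,\qquad
\phi_\Ad\phi_{(\lambda|O)}=\delta_{\lambda,\co(A)}\phi_\Ad;\\
(2)\quad&\phi_{(\lambda+E_{h,h+1}-E_{h+1,h+1}|O)}\,\phi_\Ad
=\delta_{\lambda,\ro(A)}\sum_{k=1}^nq^{\rr hk}e_{h,k}\phi_\Ad;\\
(3)\quad&\phi_{(\lambda-E_{h,h}+E_{h+1,h}|O)}\,\phi_\Ad
=\delta_{\lambda,\ro(A)}\sum_{k=1}^nq^{\rl{h+1}k}f_{h,k}\phi_\Ad.
\end{align*}
\end{thm}

\begin{proof}
Part (1) holds since $\phi_{(\lambda|O)}$ is the projection onto $x_\lambda\HC$.

Write the $k$th monomial of Lemma \ref{column} as
$S_k=P\,\x^{(\az)}\bx^{\ao}\,\y^{(\bz)}\by^{\bo}\,Q$. By Lemma \ref{one},
\begin{align*}
\sE_hS_k&=P\,\x^{(\az)}\bx^{\ao}
  \big(q^{\bo}\x\,\y^{(\bz-1)}\by^{\bo}+\bo\,\bx\,\y^{(\bz)}\big)Q,\\
\sF_hS_k&=P\big(\x^{(\az-1)}\bx^{\ao}\y+\ao q^{\az}\x^{(\az)}\by\big)
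  \y^{(\bz)}\by^{\bo}\,Q.
\end{align*}
By \eqref{merge}, this says that $e_{h,k}$ and $f_{h,k}$ apply $\sE_h$ and $\sF_h$ to
the $k$th entry of $\langle S_1|\cdots|S_n\rangle$. Since
$G\big((u_1\cdots u_n)x_\mu\big)=G(u_1\cdots u_n)x_\mu$, the rule \eqref{Leibniz} gives
\begin{equation}\label{EF}
\sE_h\phi_\Ad=\sum_kq^{\rr hk}e_{h,k}\phi_\Ad,\qquad
\sF_h\phi_\Ad=\sum_kq^{\rl{h+1}k}f_{h,k}\phi_\Ad .
\end{equation}
For $\Ad=(\lambda|O)$, these identities say that $\sE_h\phi_{(\lambda|O)}$ and
$\sF_h\phi_{(\lambda|O)}$ are the generators in (2) and (3). So (2) and (3) follow
from (1) and \eqref{EF}.
\end{proof}

\section{Multiplication formulas in $\Qq$: the odd case}

The tails are bounded by the order of \cite{BLM}. To an integer matrix $B$, attach
the sums $\sum_{i\le s,\,j\ge s'}b_{i,j}$ for $s<s'$ and
$\sum_{i\ge s,\,j\le s'}b_{i,j}$ for $s>s'$. Write $B\prec C$ if each of them is at
most the corresponding sum for $C$ and one is smaller. Then
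\begin{equation}\label{swap}
C+E_{i,m}+E_{i',m'}-E_{i',m}-E_{i,m'}\prec C\qquad(i<i',\ m<m').
\end{equation}
Indeed, no sum increases. If $i<m'$, the sum at $(s,s')=(i,m')$ drops by one.
Otherwise $i'>m$, and the sum at $(i',m)$ drops by one.

Let $\cR_{i,j}(A)$ be the span of the $\phi_\Bd$ whose base $B$ satisfies
\[
B\prec A+E_{i,k}-E_{j,k}\quad\text{for some $k$ with $a_{j,k}>0$ and
$\cn{i,k}\ne0$.}
\]
The odd operators $\bK_h,\bE_h,\bF_h$ are $G=t^{-1}\kappa_{i-1}^{-1}L_{\bv_i,v_j}$ for
$(i,j)=(h,h)$, $(h,h+1)$, $(h+1,h)$, respectively. By Lemmas \ref{column} and
\ref{L}(2), $G\phi_\Ad$ is a sum over the paths $z_0\le\cdots\le z_n$ from $\bv_i$ to
$v_j$, with one step for each column.

\begin{lem}\label{tail}
If such a path visits a letter of index $\ne i$ before its last jump, then its
contribution to $G\phi_\Ad$ lies in $\cR_{i,j}(A)$.
\end{lem}

\begin{proof}
Assume the contribution is nonzero. Put $i_m=\ind z_m$ and let the last jump be at
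$k$. For $m<k$ we have $\bv_i\le z_m<v_j$, so $i_m\ge\min(i,j+1)=i$. Let $l<k$ be
minimal with $i_l>i$. The path jumps at $l$ and at $k$, so $a_{i_l,l}>0$ and
$a_{j,k}>0$ by Lemma \ref{L}(4). In particular, $\cn{i,k}\ne0$.

Expand each column of the contribution in monomials. By the weight statement in
Lemma \ref{L}(1), every resulting $\phi_\Bd$ has base
\begin{align*}
B&=A+\sum_{m=1}^k(E_{i_{m-1},m}-E_{i_m,m})\\
 &=A+E_{i,k}-E_{j,k}+\sum_{m=1}^{k-1}(E_{i,m}+E_{i_m,m+1}-E_{i_m,m}-E_{i,m+1}).
\end{align*}
Each summand in the last line is zero or of the form in \eqref{swap}, and the $l$th
is not zero. Hence $B\prec A+E_{i,k}-E_{j,k}$.
\end{proof}

Keep Notation \ref{notn}, and let $\sigma=(-1)^{\widetilde a^{\bar1}_{h-1,k}}$, the
partial sum being that of $A^{\bar1}$. Define linear operators by
\begin{align*}
\bar d_{h,k}\phi_\Ad&=\sigma\big(\phi[-U|U]-\gs a_{q^2}\,\phi[U|-U]\big),\\
\bar e_{h,k}\phi_\Ad&=\sigma\big(q^{\bo}\phi[-W|U]-q^{\bo}\theta_a\,\phi[2U-W|-U]
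   -(-1)^{\ao}\gs{\az+1}\,\phi[U|-W]\big),\\
\bar f_{h,k}\phi_\Ad&=\sigma\big((-1)^{\ao}\phi[-U|W]
   +(-1)^{\ao}\theta_b\,\phi[2W-U|-W]-q^{a-1}\gs{\bz+1}\,\phi[W|-U]\big).
\end{align*}
The \emph{heads} are
\begin{gather*}
\Hk=\sum_{k=1}^nq^{\rr hk}\bar d_{h,k}\phi_\Ad,\qquad
\He=\sum_{k=1}^nq^{\rr hk}\bar e_{h,k}\phi_\Ad,\qquad
\Hf=\sum_{k=1}^n\bar f_{h,k}\phi_\Ad,\\
\HHf=\sum_{1\le l<k\le n}q^{\rr{h+1}l-\rr{h+1}{k-1}}\,
\bar d_{h+1,l}\,f_{h,k}\,\phi_\Ad .
\end{gather*}

\begin{thm}\label{odd}
Let $\Ad$ be a label and $\lambda=\ro(A)$. Let $1\le h\le n$ in {\rm(1)}, and
$1\le h<n$ in {\rm(2)} and {\rm(3)}. Then, in $\Qq$,
\begin{align*}
(1)\quad&\phi_{(\lambda-E_{h,h}|E_{h,h})}\,\phi_\Ad\in\Hk+\cR_{h,h}(A);\\
(2)\quad&\phi_{(\lambda-E_{h+1,h+1}|E_{h,h+1})}\,\phi_\Ad\in\He+\cR_{h,h+1}(A);\\
(3)\quad&\phi_{(\lambda-E_{h,h}|E_{h+1,h})}\,\phi_\Ad
\in\Hf+(q-1)\HHf+\cR_{h+1,h}(A).
\end{align*}
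\end{thm}

\begin{proof}
We first prove (1)--(3) with $G=\bK_h,\bE_h,\bF_h$ in place of the three generators.
With $S_k$ written as in the proof of Theorem \ref{even}, Lemma \ref{one} gives
$\bK_hS_k$ directly, as well as
\begin{align*}
\bE_hS_k&=(-1)^{|P|+\ao}P\,\x^{(\az)}\bx^{\ao}
  \big(q^{\bo}\bx\,\y^{(\bz-1)}\by^{\bo}-\bo\,\x\,\y^{(\bz)}\big)Q,\\
\bF_hS_k&=(-1)^{|P|}P\big((-1)^{\ao}\x^{(\az-1)}\bx^{\ao}\by
  -\ao q^{\az}\x^{(\az)}\y\big)\y^{(\bz)}\by^{\bo}\,Q.
\end{align*}
Note that $\sigma=(-1)^{|S_1\cdots S_{k-1}P|}$. Thus, by \eqref{merge}, the element
\[
\langle\Pi S_1|\cdots|\Pi S_{k-1}|GS_k|S_{k+1}|\cdots|S_n\rangle
\]
equals $\bar d_{h,k}\phi_\Ad$, $\bar e_{h,k}\phi_\Ad$ or $\bar f_{h,k}\phi_\Ad$,
respectively. By \eqref{Leibniz}, the paths with one jump contribute
\[
\Hk,\qquad\sum_kq^{\rr hk+\rr{h+1}k}\,\bar e_{h,k}\phi_\Ad,\qquad\Hf,
\]
respectively. A path with more jumps is covered by Lemma \ref{tail}, unless its
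letters are exactly $\bv_i<v_i<v_j$. This needs $i>j$, so it happens only for
$\bF_h$. By \eqref{twoF}, these paths contribute $t\,\HHf$.

For $\bE_h$ we must still remove the factor $q^{\rr{h+1}k}$ from the $k$th summand.
If it is not $1$, then $a_{h+1,l}>0$ for some $l>k$. If the summand is nonzero, then
$a_{h+1,k}>0$, so $\cn{h,l}\ne0$. Its terms have base
$A+E_{h,k}-E_{h+1,k}\prec A+E_{h,l}-E_{h+1,l}$, by \eqref{swap}. So the summand lies
in $\cR_{h,h+1}(A)$, and the factor may be dropped.

Finally, apply what we have proved to $\Ad=(\lambda|O)$. Then the three spaces $\cR$
and the element $\HHf$ are zero, and $\Hk,\He,\Hf$ are the three generators in the
statement. Hence these generators equal $G\phi_{(\lambda|O)}$, and the theorem
follows.
\end{proof}

\begin{cor}\label{exact}
Keep the notation of Theorem \ref{odd}.
\begin{enumerate}
\item If $A$ satisfies the SDP condition on the $h$th row, then the products in
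Theorem \ref{odd}{\rm(1)} and {\rm(3)} equal $\Hk$ and $\Hf$, respectively.
\item Assume that, whenever $a_{h+1,k}>0$, either $a_{h,k}>0$ and $A$ satisfies the
SDP condition at $(h,k)$, or $a_{h,k}=0$ and $\cn{h,k}=0$. Then the product in Theorem
\ref{odd}{\rm(2)} equals $\He$.
\end{enumerate}
\end{cor}

\begin{proof}
We use Theorem \ref{SDP}. In (1), $a_{h,k}>0$ implies $\cn{h,k}=0$, hence also
$\cn{h+1,k}=0$ and $a_{h+1,l}=0$ for $l<k$. So $\cR_{h,h}(A)$, $\cR_{h+1,h}(A)$ and
$\HHf$ vanish. In (2), $a_{h+1,k}>0$ implies $\cn{h,k}=0$, so $\cR_{h,h+1}(A)=0$.
\end{proof}

\begin{rem}\label{compare}
In the notation of \cite{DGLW1},
$\theta_m=q^{-1}\gs{m+1}_{q,q^2}=-q^{-1}\gs{m+1}_{q^2,q}$. With this substitution,
Theorem \ref{even} is \cite[Th.~5.3]{DGLW1} and Corollary \ref{exact} gives part (1)
of each of \cite[Ths.~6.2--6.4]{DGLW1}. Theorem \ref{odd} gives part (2) of each, on
forgetting the restriction $\cn{i,k}\ne0$ in the definition of $\cR_{i,j}(A)$.

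There is one difference. The third term of $f_{h,k}$ enters $\HHf$ with the factor
$-q^{a-2}\gs{b+1}_{q^2,q}$, whereas \cite[Th.~6.4(2)]{DGLW1} has a plus sign. The minus
sign is present in \cite[Cor.~5.4]{DGLW1} and is lost where that corollary is quoted.
\end{rem}

\section{Some special cases}

The paths also compute the tails, as the first example shows.

\begin{exam}
Let $\mu\in\Lambda(n,r-1)$ and $\Ad=(\mu+E_{h+1,h}|O)$, so that $S_h=\x^{(\mu_h)}\y$ and
$S_{h+1}=\y^{(\mu_{h+1})}$. Only three paths from $\bx$ to $\y$ can contribute. They
jump at $h$, at $h+1$, and at both. By \eqref{Leibniz} and \eqref{twoE},
\begin{align*}
\phi_{(\mu|E_{h,h+1})}\phi_\Ad={}&q^{\mu_{h+1}}\phi_{(\mu|E_{h,h})}
+\phi_{(\mu-E_{h+1,h+1}+E_{h+1,h}|E_{h,h+1})}\\
&-(q-1)\gs{\mu_h+1}\phi_{(\mu+E_{h,h}-E_{h+1,h+1}|E_{h+1,h+1})}.
\end{align*}
This recovers \cite[Prop.~7.1(1)]{DGLW1}.
\end{exam}

\begin{exam}\label{sign}
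We check the sign in Remark \ref{compare} directly in $\mathcal H^c_3$. Take $n=2$,
$h=1$, $\Ad=(E_{2,1}|E_{1,2}+E_{2,2})$ and $\Xd=(2E_{2,2}|E_{2,1})$. With
$\xi=x_{(0,3)}$, we have $\phi_\Xd\phi_\Ad(x_{(1,2)})=\xi c_1T_1c_2c_3(1+T_2)$. By
\eqref{HC},
\[
\xi c_1T_1=\xi(c_2+tc_1),\qquad \xi c_3(1+T_2)=\xi(qc_2+c_3),\qquad
\xi c_1c_2c_3(1+T_2)=-t\xi c_1 .
\]
So the value is $-\xi(qc_2+c_3)-t^2\xi c_1$, that is,
\[
\phi_\Xd\phi_\Ad=-\phi_{(E_{2,1}+E_{2,2}|E_{2,2})}-(q-1)^2\phi_{(2E_{2,2}|E_{2,1})}.
\]
This agrees with Theorem \ref{odd}(3). The printed formula gives $+(q-1)^2$ for the
last coefficient. The tail cannot absorb the difference, because this term has base
$A-E_{1,2}+E_{2,2}$ and $k=2$ is the only column with $a_{1,k}>0$.
\end{exam}

\end{document}
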